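\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Smc}{\mathcal{S}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Fmc}{\mathcal{F}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Pass}{\mathsf{Pass}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}\xspace}
\newcommand{\TwoExpTime}{\textnormal{\textsc{2ExpTime}}\xspace}
\newcommand{\coNExpTime}{\textnormal{\textsc{coNExpTime}}\xspace}

\title{Simplifying Conjunctive Query Entailment for $\Smc$}
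\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ib\'a\~nez-Garc\'ia, Jung, Michielini, and Murlak that entailment of unions of conjunctive queries in the description logic $\Smc$ is \TwoExpTime-complete, with hardness for two transitive roles, a Boolean conjunctive query, and an ABox with one assertion. The proof rests on a path of eight atoms that expresses a disjunction between its endpoints. Thanks to this path, a tape cell can be a single element, and the whole TBox consists of eight axiom schemes. We also give a direct proof of their \coNExpTime upper bounds for rooted queries and for queries with at most one transitive role.
\end{abstract}

\section{Introduction}

This paper is about the complexity of query entailment in $\Smc$, the description logic obtained by adding transitive roles to $\ALC$. Given a knowledge base and a conjunctive query (CQ) or a union of CQs (UCQ), the task is to decide whether the query holds in all models. The following picture has been known for some time.
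\begin{itemize}
\item UCQ entailment is in \TwoExpTime for $\mathcal{SHIQ}$, and hence for $\Smc$~\cite{GHLS08}.
\item CQ entailment is \TwoExpTime-hard for $\ALC$ with inverse roles~\cite{Lutz08} and for $\Smc$ with role hierarchies~\cite{ELOS09}.
\item For $\Smc$ over a single transitive role and no other roles, CQ entailment is \coNExpTime-complete~\cite{ELOS09,BELOS10}.
\end{itemize}

Ib\'a\~nez-Garc\'ia, Jung, Michielini, and Murlak~\cite{IJMM26} settled the case of $\Smc$ by showing that two transitive roles already make CQ entailment \TwoExpTime-hard. Their reduction, the only one we know of, adapts that of Eiter et al.~\cite{ELOS09}. It stores two machine configurations in each configuration tree and represents each tape cell by a gadget with two branches. The query compares cells by measuring depths along rigid paths of linear length. The TBox is described by its intended behavior, as a modification of the one built by Eiter et al.

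Our main contribution is a simpler reduction, given in full. We store configurations in layers built from one transitive role $t$, and the steps between them in layers built from the other role $s$. A query $\rho$ with four atoms then relates every cell to itself, relates $t$-cells to the $s$-cells of neighboring layers, and relates no other cells. If two $\rho$-steps lead from a $t$-cell $y$ through a cell $x$ to an $s$-cell $z$, then $x$ must be $y$ or $z$. A concept atom on $x$ therefore says that \emph{$y$ or $z$} has a given property. A conjunction of such disjunctions is all that is needed to detect a copying error. There are no cell gadgets and no depths to measure, and each layer holds one tape.

The general plan, in which binary trees generate cells and the query compares two cells bit by bit, comes from~\cite{Lutz08,ELOS09}. So does the idea of expressing that two symbols differ by one test per symbol. The building block of $\rho$, a fork $t(x,u),t(w,u)$ that can either move or stay in place, is taken from~\cite{IJMM26}. Steps that may stay in place also drive the lower bounds in~\cite{ABMS17,BR22}. What we add is the alternation of roles between layers and the resulting disjunction.

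The authors of~\cite{IJMM26} complement their lower bound with \coNExpTime upper bounds for rooted queries and for queries with at most one transitive role. We reprove these as well, without their pseudo-tree queries and mosaics.

After the preliminaries in Section~\ref{sec:prelim}, we prove the main theorem in Section~\ref{sec:lower}. Section~\ref{sec:upper}, on which the reduction does not depend, treats the upper bounds. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Knowledge Bases.}
Each role name is either \emph{transitive} or \emph{non-transitive}. Concepts of $\Smc$ are built from concept names using $\neg$, $\sqcup$, and $\exists r$. We use $\top$, $\bot$, $\sqcap$, $\to$, $\leftrightarrow$, and $\forall r$ as the usual abbreviations; an empty conjunction is $\top$ and an empty disjunction is $\bot$. A \emph{knowledge base (KB)} $\Kmc=\langle\Tmc,\Amc\rangle$ consists of a \emph{TBox} $\Tmc$, which is a finite set of concept inclusions (CIs) $C\sqsubseteq D$, and an \emph{ABox} $\Amc$, which is a finite set of assertions $A(a)$ and $r(a,b)$.

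\paragraph{Interpretations.}
The semantics is standard, with the individuals of $\Amc$ denoting themselves. A \emph{model} of $\Kmc$ satisfies all its CIs and assertions and interprets transitive role names as transitive relations. We view interpretations as labeled directed graphs, and speak of $r$-edges and $r$-successors. By $\Imc^+$ we denote $\Imc$ with all transitive role names closed under transitivity. Homomorphisms are required to fix the individuals of $\Amc$.

\paragraph{Query Entailment.}
A CQ is a finite set of atoms $A(x)$ and $r(x,y)$ with a tuple of answer variables. A UCQ is a finite set of CQs with the same answer variables. A query is \emph{Boolean} if it has no answer variables, and \emph{rooted} if it has some and each of its CQs is connected. A \emph{match} of a CQ is an assignment of elements to its variables that makes all atoms true. For a UCQ $Q$ and a tuple $\bar a$ of individuals, we write $\Imc\models Q$ if some CQ in $Q$ has a match in $\Imc$ that sends the answer variables to $\bar a$. The tuple $\bar a$ is part of the input, and we leave it implicit. The \emph{entailment problem} asks whether $\Kmc\models Q$, that is, whether $\Imc\models Q$ for all models $\Imc$ of $\Kmc$. A model with $\Imc\not\models Q$ is a \emph{countermodel}.

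\section{Hardness with Two Transitive Roles}\label{sec:lower}

\begin{theorem}[\cite{IJMM26}]\label{thm:main}
UCQ entailment in $\Smc$ is \TwoExpTime-complete. Hardness holds for Boolean CQs and ABoxes of the form $\{A(a)\}$, even if the only role names are two transitive ones.
\end{theorem}

Membership in \TwoExpTime is a special case of the result of Glimm et al.~\cite{GHLS08} for $\mathcal{SHIQ}$; we recall the argument in Section~\ref{sec:witnesses}. The present section proves hardness.

\subsection{Machines}

An \emph{alternating Turing machine} $\Mmc$ has a finite set $P$ of states, each existential or universal, an initial state $p_0$, and an alphabet $\Gamma$ with a blank $\Box$. For $p\in P$ and $\gamma\in\Gamma$ it has a set $\Delta(p,\gamma)\subseteq P\times\Gamma\times\{-1,+1\}$ of \emph{transitions}. We run it on a circular tape of length $2^n$, with $n\geq1$, so positions are taken modulo $2^n$. A \emph{configuration} $c=(p,h,f)$ consists of a state $p$, a head position $h$, and a tape $f\colon\mathbb Z_{2^n}\to\Gamma$. The transitions of $c$ are those in $\Delta(p,f(h))$. Applying $\delta=(p',\gamma',d)$ yields
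\[\delta(c)=(p',\ h+d,\ f[h\mapsto\gamma']).\]
The initial configuration $c_0$ has state $p_0$, head position $0$, and a blank tape.

A set $W$ of configurations is \emph{closed} if, for each $c\in W$, we have $\delta(c)\in W$ for every transition $\delta$ of $c$ when $c$ is universal, and for some transition $\delta$ of $c$ when $c$ is existential. We say that $\Mmc$ \emph{accepts} if $c_0$ belongs to a closed set.

Given $\Mmc$ and $n$ in unary, deciding whether $\Mmc$ accepts is \TwoExpTime-hard. Indeed, every language in \TwoExpTime is decided by an alternating machine that uses exponential space~\cite{CKS81} and, as usual, has no infinite computation paths. Let this machine begin by writing the given input on its blank tape. Make accepting states universal and rejecting states existential, both without transitions, and choose $n$ so that the tape is long enough. As all computation paths are finite, our notion of acceptance agrees with the usual one.

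Fix $\Mmc$, $n$, and two transitive role names $s,t$. We shall build in polynomial time a KB $\Kmc=\langle\Tmc,\{A(a)\}\rangle$ and a Boolean CQ $q$ such that $\Mmc$ accepts iff $\Kmc\not\models q$.

\subsection{The Knowledge Base}

We use all states, symbols, and transitions as concept names. Concept names $B_1,\dots,B_n$ give each element an \emph{address} in binary, least significant bit first. Likewise, $H_1,\dots,H_n$ give each element a \emph{head position}. For $d\in\{-1,0,+1\}$, the $i$th bit of the head position plus $d$ is defined by the concept $H_i^d$, where
\[H_i^0=H_i,\qquad H_i^{+1}=\Big(H_i\leftrightarrow\bigsqcup_{j<i}\neg H_j\Big),\qquad H_i^{-1}=\Big(H_i\leftrightarrow\bigsqcup_{j<i}H_j\Big).\]
For $r\in\{s,t\}$ we abbreviate
\begin{gather*}
\Init=\Box\sqcap\bigsqcap_i\neg H_i,\qquad
\At^d=\bigsqcap_i\,(B_i\leftrightarrow H_i^d),\\
\Pass_r^d=\bigsqcap_i\big((H_i^d\to\forall r.H_i)\sqcap(\neg H_i^d\to\forall r.\neg H_i)\big).
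\end{gather*}
At an element with head position $h$, the concept $\At^d$ says that the address is $h+d$, and $\Pass^d_r$ says that all $r$-successors have head position $h+d$. Finally, concept names $G_0^r,\dots,G_n^r$ mark the levels of a binary tree built from $r$-edges. We write $Y$ for $G_n^t$ and $Z$ for $G_n^s$, and call their elements \emph{cells}.

The TBox contains the following CIs, for all $r\in\{s,t\}$, $1\le i\le n$, $p\in P$, $\gamma\in\Gamma$, and all transitions $\delta=(p',\gamma',d)$. Two more schemes will accompany the query.
\begin{align}
\top&\sqsubseteq\bigsqcup_{\alpha\in\Gamma}\Big(\alpha\sqcap\bigsqcap_{\beta\in\Gamma\setminus\{\alpha\}}\neg\beta\Big)\label{ax:sym}\\
G^r_{i-1}&\sqsubseteq\exists r.(G_i^r\sqcap B_i\sqcap\forall r.B_i)\ \sqcap\ \exists r.(G_i^r\sqcap\neg B_i\sqcap\forall r.\neg B_i)\label{ax:tree}\\
A&\sqsubseteq p_0\sqcap\Init\sqcap\forall t.\Init\label{ax:init}\\
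p&\sqsubseteq G_0^t\sqcap\Pass_s^0\label{ax:conf}\\
p\sqcap\exists t.(\At^0\sqcap\gamma)&\sqsubseteq
\begin{cases}
\bigsqcap_{\delta'\in\Delta(p,\gamma)}\exists s.\delta'&\text{if $p$ is universal}\\
\bigsqcup_{\delta'\in\Delta(p,\gamma)}\exists s.\delta'&\text{if $p$ is existential}
\end{cases}\label{ax:read}\\
\delta&\sqsubseteq G_0^s\sqcap\Pass_t^d\sqcap\exists t.\big(p'\sqcap\forall t.(\At^{-d}\to\gamma')\big)\label{ax:write}
\end{align}
By~\eqref{ax:sym}, every element has exactly one \emph{symbol}. By~\eqref{ax:tree} and transitivity, an element in $G_0^r$ has, for every address, an $r$-successor in $G_n^r$ with that address. The remaining CIs start the machine, read and write under the head, and move the head. It is left to the query to ensure that the other symbols do not change.

\subsection{The Query}

Elements $y$ and $z$ \emph{meet at} $w$ if $y$ is a $t$-successor and $z$ is an $s$-successor of $w$. Cells $y\in Y$ and $z\in Z$ \emph{disagree} if they have the same address and different symbols, and $z$ does not satisfy $\At^0$.

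Disagreement is a conjunction of disjunctions. Let $(C_1,D_1),\dots,(C_\ell,D_\ell)$ list the pairs
\[(B_i,\neg B_i)\text{ and }(\neg B_i,B_i)\text{ for }1\le i\le n,\qquad(\neg\gamma,\neg\gamma)\text{ for }\gamma\in\Gamma,\qquad(\bot,\neg\At^0).\]
Then $y$ and $z$ disagree iff, for every $k$, $y$ satisfies $C_k$ or $z$ satisfies $D_k$. We take fresh concept names $X_1,\dots,X_\ell$ and complete the TBox with
\begin{align}
(Y\sqcap C_k)\sqcup(Z\sqcap D_k)&\sqsubseteq X_k\qquad(1\le k\le\ell),\label{ax:test}\\
Y\sqcup Z&\sqsubseteq\exists s.\top\sqcap\exists t.\top.\label{ax:succ}
\end{align}
Let $\rho(x,x')$ stand for the four atoms
\[x\xrightarrow{\ t\ }u\xleftarrow{\ t\ }w\xrightarrow{\ s\ }v\xleftarrow{\ s\ }x',\]
where $u,v,w$ are fresh existential variables at each use. Our query is the Boolean CQ
\[q\ =\ Y(y)\wedge Z(z)\wedge\bigwedge_{k=1}^{\ell}\big(\rho(y,x_k)\wedge X_k(x_k)\wedge\rho(x_k,z)\big).\]

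\begin{lemma}\label{lem:detect}
If two cells $y\in Y$ and $z\in Z$ in a model of $\Kmc$ meet and disagree, then $q$ has a match.
\end{lemma}
\begin{proof}
By~\eqref{ax:succ}, both cells have successors for both roles. Hence $\rho(y,y)$ and $\rho(z,z)$ hold, with $w$ being the cell itself. Also $\rho(y,z)$ holds, with $w$ being the element at which they meet: by transitivity, the $t$-successors of $y$ are $t$-successors of $w$, and the $s$-successors of $z$ are $s$-successors of $w$. By~\eqref{ax:test}, for each $k$ one of $y,z$ satisfies $X_k$. Send $x_k$ to that cell.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
If $\Kmc\not\models q$, then $\Mmc$ accepts.
\end{lemma}
\begin{proof}
Take a countermodel. By Lemma~\ref{lem:detect}, cells in it that meet do not disagree. Say that an element $x$ \emph{represents} $(p,h,f)$ if
\begin{itemize}
\item $x$ satisfies $p$,
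\item $x$ and all its $t$-successors have head position $h$, and
\item every $t$-successor of $x$ in $Y$ with address $j$ has symbol $f(j)$.
\end{itemize}
By~\eqref{ax:init}, $a$ represents $c_0$. We show that the set of represented configurations is closed.

Let $x$ represent $c=(p,h,f)$. By~\eqref{ax:conf} and~\eqref{ax:tree}, for each $j$ it has a $t$-successor $y_j\in Y$ with address $j$. As $y_h$ satisfies $\At^0\sqcap f(h)$, CI~\eqref{ax:read} gives $x$ an $s$-successor in $\delta$ for every transition $\delta$ of $c$ if $c$ is universal, and for some transition if $c$ is existential. Let $x'$ be such a successor, for $\delta=(p',\gamma',d)$. It suffices to show that $\delta(c)$ is represented.

By~\eqref{ax:write} and~\eqref{ax:tree}, for each $j$ the element $x'$ has an $s$-successor $z_j\in Z$ with address $j$. Both $x'$ and the $z_j$ are $s$-successors of $x$, so they have head position $h$ by~\eqref{ax:conf}. By~\eqref{ax:write}, $x'$ has a $t$-successor $x''$ satisfying $p'\sqcap\forall t.(\At^{-d}\to\gamma')$. Both $x''$ and its $t$-successors are $t$-successors of $x'$, so they have head position $h+d$, again by~\eqref{ax:write}.

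Let $y\in Y$ be a $t$-successor of $x''$ with address $j$. If $j=h$, then $y$ satisfies $\At^{-d}$ and so has symbol $\gamma'$. If $j\neq h$, then $z_j$ does not satisfy $\At^0$. Since $y$ and $z_j$ meet at $x'$, while $y_j$ and $z_j$ meet at $x$, all three have the same symbol, namely $f(j)$. Thus $x''$ represents $\delta(c)$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Mmc$ accepts, then $\Kmc$ has a finite model in which $q$ has no match.
\end{lemma}
\begin{proof}
Let $W$ be a closed set containing $c_0$. A \emph{step} is a pair $(c,\delta)$ such that $\delta$ is a transition of $c$ and $c,\delta(c)\in W$. Form the graph whose vertices are the configurations in $W$ and the steps, with arcs $c\to(c,\delta)\to\delta(c)$. Each vertex $v$ has a role $r_v$, a head position $h_v$, and a tape $f_v$. A configuration has role $t$ and its own head position and tape. A step $(c,\delta)$ has role $s$ and the head position and tape of $c$. Adjacent vertices thus have different roles, and
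\begin{equation}\tag{$*$}\label{eq:frame}
\text{the tapes of a step $v$ and an adjacent configuration agree outside position $h_v$.}
\end{equation}

\emph{The model.} The elements are the pairs $(v,\sigma)$, where $v$ is a vertex and $\sigma$ is a bit string of length at most $n$. Those with the same $v$ form the \emph{layer} of $v$, whose \emph{root} is $(v,\varepsilon)$. The individual $a$ is the root of $c_0$. The element $(v,\sigma)$ has the address $j$ whose bits are $\sigma$ followed by zeros, head position $h_v$, and symbol $f_v(j)$. Its only level marker is $G^{r_v}_{|\sigma|}$. A state $p$ holds exactly at the roots of configurations with state $p$, a transition $\delta$ exactly at the roots of steps $(c,\delta)$, and $A$ exactly at $a$. Each $X_k$ is interpreted as the left side of~\eqref{ax:test}. There are three kinds of edges:
\begin{enumerate}
\item[(a)] an $r_v$-edge from $(v,\sigma)$ to $(v,\sigma')$ whenever $\sigma$ is a proper prefix of $\sigma'$;
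\item[(b)] for each arc $v\to v'$, an $r_{v'}$-edge from the root of $v$ to every element in the layer of $v'$;
\item[(c)] an $s$-loop and a $t$-loop at every cell.
\end{enumerate}
Apart from loops, edges that end in the layer of $v$ have role $r_v$, while edges that leave it have the other role. So if two consecutive non-loop edges have the same role, the second is of kind~(a), and they compose to an edge of the same kind as the first. Hence both roles are transitive.

CIs~\eqref{ax:sym}, \eqref{ax:test}, and~\eqref{ax:succ} hold by construction. The $r_v$-successors of $(v,\sigma)$ lie in the layer of $v$ and extend $\sigma$, which gives~\eqref{ax:tree} and~\eqref{ax:init}. It also shows that at the root of $c=(p,h,f)$ the left side of~\eqref{ax:read} holds only for $\gamma=f(h)$, and then the right side holds because $W$ is closed. The $s$-successors of this root form the layers of the steps $(c,\delta)$, which gives~\eqref{ax:conf}. The $t$-successors of the root of $(c,\delta)$ form the layer of $\delta(c)$, which gives~\eqref{ax:write}.

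\emph{No match.} We claim that if $\rho(x,x')$ holds for distinct cells, then $x\in Y$, $x'\in Z$, and they lie in the layers of adjacent vertices. A cell is its own only successor, so $x$ and $x'$ meet at some $w$. This $w$ is not a cell, since otherwise $x=w=x'$. The two edges from $w$ are thus not loops, so $x$ lies in a layer with role $t$ and $x'$ in a layer with role $s$. As the edges have different roles, one is of kind~(a) and the other of kind~(b). This proves the claim.

Suppose that $q$ has a match, and identify the variables with their images. Each $x_k$ satisfies $X_k$, so it is a cell. Note that $Y$ and $Z$ are disjoint. If $x_k\in Y$, then the claim applied to $\rho(y,x_k)$ gives $x_k=y$, so $y$ satisfies $C_k$. If $x_k\in Z$, then the claim applied to $\rho(x_k,z)$ gives $x_k=z$, so $z$ satisfies $D_k$. Hence $y$ and $z$ disagree. Moreover, $\rho(y,z)$ holds in either case, so they lie in the layers of adjacent vertices. This contradicts~\eqref{eq:frame}.
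\end{proof}

Both $\Kmc$ and $q$ can be written down in polynomial time, and \TwoExpTime is closed under complement. Lemmas~\ref{lem:sound} and~\ref{lem:complete} therefore complete the proof of Theorem~\ref{thm:main}.

\section{Upper Bounds via Small Witnesses}\label{sec:upper}

We now turn to the result that delimits Theorem~\ref{thm:main}.

\begin{theorem}[\cite{IJMM26}]\label{thm:conexp}
Entailment in $\Smc$ is \coNExpTime-complete for rooted UCQs, and for UCQs that mention at most one transitive role name.
\end{theorem}

The lower bounds go back to Eiter et al.~\cite{ELOS09}, who prove \coNExpTime-hardness for Boolean CQs when a transitive role $t$ is the only role. To make such an instance rooted, add a new individual with $t$-edges to all individuals, and a new answer variable with $t$-atoms to all variables. Then restrict all CIs to a fresh concept name that is required at the $t$-successors of the new individual. These $t$-successors form a model of the original KB, and every model of the original KB arises in this way.

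For the upper bounds, fix $\Kmc=\langle\Tmc,\Amc\rangle$ and $Q$. Let $m$ be the largest number of variables in a CQ of $Q$. We interpret only names that occur in the input, and ``exponential'' refers to the size of the input. We may assume that $\Amc$ mentions an individual and that all CIs have the standard forms
\[\textstyle\bigsqcap_iA_i\sqsubseteq\bigsqcup_jB_j,\qquad A\sqsubseteq\exists r.B,\qquad A\sqsubseteq\forall r.B,\]
built from concept names. For transitive $t$, we further replace each $A\sqsubseteq\forall t.B$ by $A\sqsubseteq\forall t.B'$, $B'\sqsubseteq\forall t.B'$, and $B'\sqsubseteq B$, with $B'$ fresh. This does not affect entailment.

\subsection{Witnesses and Patterns}\label{sec:witnesses}

A \emph{premodel} satisfies all CIs and assertions of $\Kmc$ but may violate transitivity. By the form of the CIs, if $\Jmc$ is a premodel, then $\Jmc^+$ is a model. Also, $\Jmc$ remains a premodel if we merge non-individual elements that satisfy the same concept names, or delete all elements that are unreachable from the individuals.

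The \emph{unraveling} $\Umc(\Jmc)$ consists of all paths $a\,r_1d_1\cdots r_jd_j$ in $\Jmc$ that start at an individual. A path satisfies the same concept names as its last element. The edges are those asserted in $\Amc$ and an $r$-edge from each path $w$ to each extension $w\,r\,d$, closed under transitivity for transitive roles. If $\Jmc$ is a premodel, then $\Umc(\Jmc)$ is a model. We call a premodel $\Jmc$ a \emph{witness} if $\Umc(\Jmc)\not\models Q$. The existence of a witness implies $\Kmc\not\models Q$.

Witnesses can be recognized by a form of the query rewriting from~\cite{GHLS08}. A \emph{pattern} consists of the individuals and role assertions of $\Amc$, at most $m$ new elements, and some new edges. The new edges must form disjoint directed trees, without parallel edges, in which individuals occur only as roots. Elements may carry any concept names. There are exponentially many patterns. A pattern $\Fmc$ is \emph{bad} if $\Fmc^+\models Q$. An interpretation \emph{admits} $\Fmc$ if $\Fmc$ maps to it homomorphically. Clearly, a countermodel admits no bad pattern.

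\begin{lemma}\label{lem:patterns}
Let $\Jmc$ be a premodel all of whose elements are reachable from individuals. Then $\Jmc$ is a witness iff $\Jmc^+$ admits no bad pattern.
\end{lemma}
\begin{proof}
A homomorphism from a pattern $\Fmc$ to $\Jmc^+$ lifts to $\Umc(\Jmc)$ from the roots down. Send individuals to themselves and any other root to a path ending in its image. For a new $r$-edge, extend the path of the parent by an $r$-path of $\Jmc$, which is a single edge if $r$ is non-transitive. The lift is also a homomorphism from $\Fmc^+$. So if $\Fmc$ is bad, then $\Umc(\Jmc)\models Q$.

Conversely, take a match in $\Umc(\Jmc)$. Let $\Fmc$ consist of the individuals and the image of the match, with their concept names. Keep the edges asserted in $\Amc$ and, for each non-individual element, the edge from its longest proper prefix in $\Fmc$, if there is such an edge. Then $\Fmc$ is a pattern, and it maps to $\Jmc^+$ by taking last elements. An $r$-edge of $\Umc(\Jmc)$ between elements of $\Fmc$ stems from asserted $r$-edges followed by a descending $r$-path. Cutting this path at the elements of $\Fmc$ shows that the edge belongs to $\Fmc^+$. Hence $\Fmc$ is bad.
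\end{proof}

It follows that $\Kmc\not\models Q$ iff some model admits no bad pattern, and this yields the upper bound in Theorem~\ref{thm:main}. A model admits a pattern iff it admits each of its trees, and a tree is described by a concept $C$ of polynomial size. Try all doubly exponentially many ways of choosing one tree from each bad pattern. Forbid each chosen tree by asserting $\neg C$ at its root if this is an individual, and by $C\sqsubseteq\bot$ otherwise. The resulting KB has exponential size, and satisfiability of KBs in $\Smc$ is in \ExpTime~\cite{Tobies01}.

\subsection{Bounding the Branching}

The \emph{depth} of an element is the length of a shortest path to it from an individual. The next lemma combines filtration~\cite{BRV01} with a selection of successors. The selection, with its factorial bound, is adapted from~\cite[Theorem~2]{IJMM26} and is in the spirit of Fine's selective filtration~\cite{Fine85}. Filtering first removes the query from that argument.

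\begin{lemma}\label{lem:thin}
If $\Kmc\not\models Q$, then there is a model $\Jmc$ that is a witness, in which every element is reachable from an individual and has at most exponentially many successors, and no edge decreases the depth.
\end{lemma}
\begin{proof}
\emph{Filtration.} Let $\Imc$ be a countermodel. Let $\Cmc$ be the set of concepts built from $\top$ and concept names using $\sqcap$ and at most $m$ existential restrictions. It is finite up to equivalence. Merge the non-individual elements of $\Imc$ that satisfy the same concepts in $\Cmc$, and close under transitivity. The result is a finite model $\Imc'$. By induction on $C\in\Cmc$, if a class satisfies $C$ in $\Imc'$, then its members satisfy $C$ in $\Imc$. For $C=\exists t.D$ with $t$ transitive, go backwards along the $t$-path of classes, using that $C\in\Cmc$ and that $\exists t.C$ implies $C$ in $\Imc$. The trees of patterns are described by concepts in $\Cmc$, so $\Imc'$ admits no bad pattern either.

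\emph{Selection.} Fix a role $r$, and say that an element of $\Imc'$ \emph{sees} a concept name $B$ if it has an $r$-successor in $B$. A set $N$ \emph{serves} an element if, for each $B$ it sees, it has such a successor in $N$. We claim that an element $d$ that sees $k$ names is served by a set $N(d,r)$ of fewer than $(k+1)!$ of its $r$-successors, which for transitive $r$ also serves all its own members.

For non-transitive $r$, and for $k=0$, pick one successor per name. Otherwise use induction on $k$. Among $d$ and its $r$-successors, choose $d'$ that sees all $k$ names and, subject to this, has the fewest $r$-successors. Put into $N(d,r)$ $r$-successors $e_1,\dots,e_k$ of $d'$, one for each name. If $e_i$ sees all $k$ names, then by transitivity and minimality it has the same $r$-successors as $d'$, so it is already served. If $e_i$ sees fewer names, add $N(e_i,r)$. The size is at most $k\cdot k!<(k+1)!$.

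\emph{Assembly.} The elements of $\Jmc$ are the sequences $d_0\,r_1d_1\cdots r_jd_j$ such that $d_0$ is an individual, $d_i\in N(d_{i-1},r_i)$, and no transitive role occurs twice in a row. Concept names are inherited from the last element. Take the edges asserted in $\Amc$, an $r$-edge from $w$ to each $w\,r\,d$, and, for transitive $t$, a $t$-edge from $w\,t\,d$ to $w\,t\,e$ whenever $(d,e)\in t^{\Imc'}$. By the claim, this is a premodel. Let $\Jmc$ be its transitive closure, which only adds edges from individuals to sequences with $j\le1$. A sequence with $j$ roles has depth $j$, and the conditions on successors and depth follow. Since $\Jmc$ maps to $\Imc'$, it admits no bad pattern, so it is a witness by Lemma~\ref{lem:patterns}.
\end{proof}

\subsection{Bounding the Size}

As in~\cite{IJMM26}, we use that a rooted query sees only a bounded number of levels.

\begin{lemma}\label{lem:rooted}
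If $Q$ is rooted and $\Kmc\not\models Q$, then there is a witness of exponential size.
\end{lemma}
\begin{proof}
Take $\Jmc$ from Lemma~\ref{lem:thin}, and merge elements of depth at least $m$ that satisfy the same concept names. This gives a premodel $\Jmc'$ of exponential size. Assign depth $m$ to the merged classes. Every edge of $(\Jmc')^+$ keeps the depth or increases it by one. Indeed, by transitivity of $\Jmc$, a $t$-path of $\Jmc'$ that starts at depth $j\le m-2$ visits only $t$-successors of its first element in $\Jmc$.

In a rooted CQ, every variable is at most $m-1$ atoms away from an answer variable. So a match in $\Umc(\Jmc')$ uses only paths that end at depth below $m$. These paths avoid the merged classes, so the match would also be a match in $\Umc(\Jmc)$. Hence $\Jmc'$ is a witness.
\end{proof}

Suppose now that $Q$ mentions no transitive role other than $t$. We declare all other roles non-transitive. This does not affect entailment, since closing them under transitivity turns a countermodel for the modified KB into one for the original KB.

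A \emph{walk} in a CQ follows atoms in either direction. Its \emph{height} starts at $0$, rises by one when an atom with a role other than $t$ is followed forwards, and falls by one when such an atom is followed backwards. For $q\in Q$ and a variable $y$ of $q$, the \emph{piece} $V_y$ is the set of variables reached from $y$ by walks in $q$ whose height is never negative. An \emph{entry} of $V_y$ is a variable in $V_y$ that shares an atom with a variable outside $V_y$. Pieces take over the role of the subqueries of pseudo-tree queries in~\cite{IJMM26}. There are only linearly many of them.

\begin{lemma}\label{lem:single}
If $t$ is the only transitive role and $\Kmc\not\models Q$, then there is a witness of exponential size.
\end{lemma}
\begin{proof}
Take $\Jmc$ from Lemma~\ref{lem:thin}. Let $\Umc_e$ be the tree of paths in $\Jmc$ that start at $e$, with $t$ closed under transitivity. A piece \emph{fits} $e$ if the atoms over its variables have a match in $\Umc_e$ that sends all entries to the root. Call two non-individual elements \emph{equivalent} if they satisfy the same concept names and the same pieces fit them. Fix a representative $e^*$ for the class of each such $e$, and let $a^*=a$ for individuals. Obtain $\Jmc'$ by redirecting every edge $(d,e)$ with a role other than $t$ to $(d,e^*)$. This is a premodel. Its reachable elements are representatives or their $t$-successors, so there are exponentially many. It remains to show that $\Umc(\Jmc')\not\models Q$.

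Define $\Umc^j$ like an unraveling, using paths whose first $j$ non-$t$ steps are edges of $\Jmc'$ and whose other steps are edges of $\Jmc$. Then $\Umc^0=\Umc(\Jmc)$, and every match in $\Umc(\Jmc')$ is a match in some $\Umc^j$. So it suffices to turn a match $\mu$ of $q\in Q$ in $\Umc^{j+1}$ into a match in $\Umc^j$.

The two structures agree on paths with at most $j$ non-$t$ steps. The rest of $\Umc^{j+1}$ consists of subtrees $S$. Each is a copy of some $\Umc_{e^*}$, attached to an element $w$ of the common part by a single edge with a role $r\ne t$. In $\Umc^j$, a copy of $\Umc_e$ is attached to $w$ by an $r$-edge, for some $e$ represented by $e^*$.

Let $V$ be a connected component of the restriction of $q$ to $\mu^{-1}(S)$. The \emph{level} of $x\in V$ is the number of non-$t$ steps from the root of $S$ to $\mu(x)$. Choose $y\in V$ of least level. We claim that $V=V_y$. Along a walk from $y$ within $V$, the height is the current level minus the level of $y$, so it is never negative. A walk can leave $V$ only by following an $r$-atom backwards from a variable mapped to the root of $S$. That variable has level $0$, so the height becomes negative. This proves the claim, and shows that $\mu$ sends all entries of $V$ to the root of $S$ and their neighbors outside $V$ to $w$.

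Thus $V$ fits $e^*$, and hence it fits $e$. Match $V$ in the copy of $\Umc_e$ instead, with its entries at the root. Doing this for all $S$ and $V$ gives a match of $q$ in $\Umc^j$.
\end{proof}

\subsection{The Algorithm}

In both cases of Theorem~\ref{thm:conexp}, Lemmas~\ref{lem:rooted} and~\ref{lem:single} show that $\Kmc\not\models Q$ iff there is a witness of exponential size. To decide non-entailment, guess a premodel $\Jmc$ of that size in which every element is reachable from an individual. By Lemma~\ref{lem:patterns}, it remains to check that $\Jmc^+$ admits no bad pattern. There are exponentially many patterns, and each has at most $|\Delta^\Jmc|^m$ candidate homomorphisms, so the check takes exponential time. This proves Theorem~\ref{thm:conexp}.

\section{Conclusions}\label{sec:concl}

The \TwoExpTime-hardness of CQ entailment in $\Smc$ comes down to one fact: with two transitive roles, a path of eight atoms can choose between its endpoints. The rest of the reduction is a direct simulation of a machine. The countermodel in Lemma~\ref{lem:complete} is finite, so our reduction, like that of~\cite{IJMM26}, also applies to entailment over finite models. The upper bounds rely on unraveling, and they leave open the question from~\cite{IJMM26} whether Theorem~\ref{thm:conexp} holds over finite models.

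\end{document}
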